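# Exponentially slow mixing for the flip walk on lattice polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unbiased flip walk on the triangulations of a convex lattice polygon can have mixing time exponential in the number of lattice points, the largest possible order. On the $N\times N$ grid, fixing four edges already forces mixing time $2^{\Omega(N)}$. For triangulations weighted by $\lambda^{\text{length}}$, Caputo, Martinelli, Sinclair, and Stauffer proved rapid mixing and decay of correlations for small $\lambda$, with arbitrary fixed edges, and conjectured that both properties hold for all $\lambda<1$. We show that, with fixed edges, both fail throughout an interval $[\lambda_0,1]$ with $\lambda_0<1$. We also show that approximately counting or sampling lattice triangulations with fixed edges is NP-hard. The case of the square grid with no fixed edges remains open.

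## 1 Introduction and background

The usual way to sample a triangulation of a planar point set is the *flip walk*, which repeatedly tries to replace a random edge by the other diagonal of the surrounding quadrilateral. For $n$ points in convex position the walk is fast. McShine and Tetali [12] bounded its mixing time by $O(n^5\log n)$, Eppstein and Frishberg [8] by $O(n^3\log^3 n)$, and Alev, Frishberg, Sarantis, and Tetali [1] by $\widetilde O(n^2)$.

The other classical case is the set of integer points of a lattice polygon. Kaibel and Ziegler [10] used the walk to generate random triangulations of grids, and they and Welzl [17] raised the question of its mixing time. Eppstein and Frishberg [8] restated this as a question about the expansion of the flip graph, and proved that this graph has large treewidth. To our knowledge, no lattice polygon was known on which the unbiased walk is slow. We show that a convex one exists.

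**Theorem 1.** *Let $H_n$ be the convex hexagon with vertices*
$$(0,1),\ (3n,0),\ (5n,0),\ (5n,3),\ (3n,3),\ (0,2),$$
*which contains $14n+4$ lattice points. The flip graph of its lattice triangulations has expansion $2^{-\Theta(n)}$, and the unbiased flip walk has mixing time $2^{\Theta(n)}$.*

We also give a framework for simulating planar spin systems by lattice triangulations. It yields a phase transition in a range of parameters that was expected to be subcritical.

### 1.1 Interacting strips

A triangulation of a strip of height one is a lattice path. Our bottlenecks come from two ways in which such paths interact.

*Adjacent* strips attract each other: where their edges line up, the segment between them can be flipped, which gives extra triangulations. In $H_n$, the middle row gains an exponential factor by first lining up with either one of its neighbors, and it loses this factor while changing its choice. We prove this by renewal arguments of the kind used for polymer pinning [9]. Triangulations of narrow strips have previously been enumerated by Kaibel and Ziegler [10] and by Orevkov [14].

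*Crossing* strips exclude each other, since long edges can run through only one of them. Eppstein [7] used crossing corridors in this way to prove that exactly counting the triangulations of a polygon with holes is #P-complete. We build lattice corridors whose weights reproduce an Ising model. We then apply Dobrushin's shift argument [6] and Barahona's Ising formulation of independent set [3].

### 1.2 Paper organization

The rest of this section gives definitions and states our other results. Section 2 describes the sparse cut for the hexagon, and Section 3 presents the framework of crossing strips. Appendix A contains the counting estimates for the hexagon. Appendices B and C apply the framework, and Appendix D supplies its two remaining proofs.

### 1.3 Lattice triangulation flip walk and mixing time

An *edge* is a segment between two integer points that contains no other integer point. A *triangulation* of a lattice polygon is a maximal set of noncrossing edges in it. All its triangles have area $1/2$, and the set of midpoints of its edges depends only on the polygon. An edge can be flipped exactly when its two triangles form a parallelogram.

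A *constraint set* $\xi$ is a set of noncrossing edges, called *fixed*, that every triangulation is required to contain. The flip graph is connected for every $\xi$ [4]. Anclin [2] proved that a polygon whose triangulations have $E$ interior edges has at most $2^E$ triangulations.

For $\lambda>0$, let $\mu^\xi(\sigma)$ be the probability distribution proportional to $\lambda^{|\sigma|}$, where $|\sigma|$ is the total $\ell_1$ length of $\sigma\supseteq\xi$. The walk chooses a uniformly random interior edge that is not fixed. If flipping it is possible and gives $\sigma'$, the walk moves with probability $\mu^\xi(\sigma')/(\mu^\xi(\sigma)+\mu^\xi(\sigma'))$. The *unbiased* walk has $\lambda=1$.

The *mixing time* is the number of steps needed, from the worst starting state, to come within total variation distance $1/4$ of $\mu^\xi$. The *expansion* of a graph is the minimum of $|\partial S|/|S|$ over nonempty sets $S$ containing at most half the vertices, where $\partial S$ is the set of edges leaving $S$.

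### 1.4 Main results

The bottleneck of Theorem 1 can be placed inside the grid $[0,N]^2$.

**Theorem 2.** *For all large $N$, there is a set of four fixed edges in $[0,N]^2$ under which the unbiased flip walk has mixing time $2^{\Omega(N)}$.*

Caputo, Martinelli, Sinclair, and Stauffer [4, Theorems 1.2 and 1.3] proved two results for small $\lambda$ and arbitrary constraints: the influence of an edge decays exponentially with distance, and the mixing time is $O(N^3)$. They conjectured that both conclusions hold for all $\lambda<1$; see also [5, Section 2.3]. Stauffer [15] proved exponential tails for edge lengths for all $\lambda<1$, again allowing arbitrary constraints. Rapid mixing for all $\lambda<1$ is known on rectangles of fixed height [5]. Slow mixing was known only for $\lambda>1$ [4].

We show that neither of the two theorems extends to all $\lambda<1$ in the generality in which it was proved.

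**Theorem 3.** *For every $\delta>0$ there are $\lambda_0<1$ and $c,C>0$ with the following property. For all large $N$, the grid $[0,N]^2$ has a constraint set $\xi$ of at most $\delta N^2$ edges, each of length at most $C$, such that for every $\lambda\in[\lambda_0,1]$:*

*(a) The flip walk has mixing time at least $e^{cN}$.*

*(b) There are constraint sets $\xi^+,\xi^-\supseteq\xi$ and an event $E$, determined by the presence or absence of at most $C$ given edges, such that*
$$\mu^{\xi^+}(E)\ge0.9\qquad\text{and}\qquad\mu^{\xi^-}(E)\le0.1.$$
*Each $\xi^\pm\setminus\xi$ has at most $CN$ edges, all at distance at least $cN$ from the edges determining $E$. All of these edges have length at most $C$.*

Adding the edges of $\xi^\pm\setminus\xi$ one at a time shows that a single short edge can have influence $\Omega(1/N)$ at distance $\Omega(N)$.

In the unbiased case, the obstruction applies to every algorithm.

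**Theorem 4.** *Unless $\mathrm{NP}=\mathrm{RP}$, no randomized algorithm that is given a constraint set $\xi$ in $[0,N]^2$ and runs in time polynomial in $N$ can estimate the number of triangulations containing $\xi$ within a factor of two. The same holds for sampling them within total variation distance $1/4$ of uniform.*

All our constructions use boundary or fixed edges that are longer than those of a square. We do not decide the mixing time of the square grid with $\xi=\emptyset$, and the conjectures of [4] remain open in that case.

## 2 Decomposing the flip graph of the hexagon

### 2.1 Bounding mixing via a bottleneck

**Lemma 5.** *Consider a reversible chain with stationary distribution $\mu$. If every transition between $A$ and $A^c$ has an endpoint in $W$, then the mixing time is at least $\min\{\mu(A),\mu(A^c)\}/(4\mu(W))$.*

This is the standard bottleneck bound [11, Section 7.2], since the stationary flow from $A$ to $A^c$ is at most $\mu(W)$.

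### 2.2 Slicing into rows

Let $H_n^+$ be $H_n$ with its right side moved to $x=5n+1$. This subsection applies to both polygons. *Line $j$* is the line $y=j$, and the *height* of an edge or triangle is its vertical extent.

Call a triangulation *layered* if all its edges have height at most one. It then consists of separate triangulations of three rows, and each triangle has exactly one horizontal side.

We encode it by reading the triangles of the middle row from left to right. For a triangle whose horizontal side $e$ is on line 1, write the *1-block* $0^i1$. Here $i$ counts the bottom-row triangles with a side on line 0 that lie to the left of the triangle below $e$ and have not yet been recorded. For a side on line 2, write a *2-block* $3^i2$ in the same way. Finish with a *tail* $0^i3^{i'}$ for the remaining triangles. Layered triangulations of $H_n$ correspond bijectively to such words with letter counts $(2n,5n,5n,2n)$. For $H_n^+$, each count is larger by one.

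Track the positions on the four lines by starting at $(x_0,x_1,x_2,x_3)=(3n,0,0,3n)$ and letting letter $j$ increase $x_j$ by one. Put
$$\kappa_1=x_0-2x_1+x_2,\qquad \kappa_2=x_1-2x_2+x_3.$$
Both quantities start at $3n$ and end at $0$.

Just after a 1-block, its horizontal segment runs from $x_1-1$ to $x_1$, and the two opposite vertices are $(x_0,0)$ and $(x_2,2)$. The segment is therefore flippable exactly when $\kappa_1=-1$. Accordingly, call a $j$-block *flippable* if $\kappa_j=-1$ just after it. A *marked word* is a word with some of its flippable blocks marked. Let $b(w)$ be the number of pairs of consecutive blocks of $w$ that are both marked and have different types.

**Lemma 6.** *There is a map from triangulations onto marked words such that:*

*(i) a marked word $w$ has at most $2^{b(w)}$ preimages;*

*(ii) a flip either preserves the sequence of types of the marked blocks, or changes the marked word only by adding or removing one mark.*

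*Proof.* The sides of a triangle have heights $h,h',h+h'$ with $h,h'$ coprime. The possibilities are $(0,1,1)$, $(1,1,2)$, and $(1,2,3)$.

Consider an edge with vector $v$ and height $h\ge2$. For each sign, exactly one integer vector $u$ has $\det(u,v)=\pm1$ and second coordinate strictly between $0$ and $h$. These two vectors sum to $v$. Hence the edge is flippable if both its triangles have height $h$.

Given $\sigma$, flip all its edges of height 3, obtaining $\sigma'$. Then flip all edges of height 2 in $\sigma'$. In each round the flips use disjoint pairs of triangles. The result is layered. Take its word, and mark the blocks of the horizontal segments created in the second round. Every marked word arises, because any set of flippable horizontal segments can be flipped simultaneously.

The marked word determines $\sigma'$. To recover $\sigma$, we flip some middle-row edges whose two triangles in $\sigma'$ reach line 0 and line 3 respectively. Each such edge separates consecutive marked blocks of different types. This proves (i).

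For (ii), consider the heights of the sides of the flipped parallelogram. If they are $(1,2)$, then $\sigma'$ is unchanged. If they are $(0,1)$, neither round touches this parallelogram, so the second round flips the same parallelograms as before. If they are $(1,1)$, the layered triangulation is unchanged and one mark is added or removed. ∎

### 2.3 Finding a sparse cut

Let $A_j$ be the set of triangulations whose first marked block has type $j$. Let $W$ be the set of triangulations that either have no mark, or have a first mark preceded by a flippable block of the other type.

By Lemma 6(ii), the two ends of a flip between $A_1$ and its complement differ by one mark. The end with fewer marks lies in $W$. Set
$$Z=(7/2)^{4n}(14/5)^{10n}.$$
Up to a polynomial factor, this is the number of layered triangulations. We prove the next two lemmas in Appendix A.

**Lemma 7.** *There is $c>0$ such that, for $H_n$ with $n$ large, $|A_1|,|A_2|\ge e^{cn}Z$.*

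**Lemma 8.** *For both $H_n$ and $H_n^+$, $|W|=O(nZ)$.*

*Proof of Theorem 1.* The flip graph has degree $O(n)$, so the cut defined by $A_1$ shows that its expansion is $O(n^2e^{-cn})$. Lemma 5 gives mixing time $2^{\Omega(n)}$. The matching bounds hold because the flip graph is connected and has $2^{O(n)}$ vertices. ∎

*Proof of Theorem 2.* Let $R$ be $H_n$ with the vertex $(5n,3)$ moved to $(5n+1,3)$. Each of the four nonhorizontal sides of $R$ is a single edge, and $H_n\subset R\subset H_n^+$.

By fixing a triangulation of $H_n^+\setminus R$, regard triangulations of $R$ as triangulations of $H_n^+$. Then $O(nZ)$ of them lie in $W$. Extending a triangulation of $H_n$ to the right keeps its first mark, so at least $e^{cn}Z$ of them lie in each $A_j$.

Let $n=\lfloor N/30\rfloor$ and $s=\lfloor(N-5n-1)/3\rfloor$. The lattice automorphism $(x,y)\mapsto(x+sy,y)$ takes $R$ to a polygon $R'\subseteq[0,N]^2$ whose bottom side is on the boundary of the grid. Fix the four nonhorizontal sides of $R'$.

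Suppose an edge crosses the top side of $R'$. Its lower endpoint must lie in $R'$, at height at most 2. Its $x$-coordinate therefore increases by at least $s-5n-1$ per unit of height. At height 4 it has
$$x\ge(3s+3n)+(s-5n-1)>N,$$
which is impossible. Thus $R'$ and its complement are triangulated independently, and Lemma 5 applies to the same cut. ∎

## 3 Our framework

### 3.1 Networks of strips

Consider the graph on $\mathbb Z^2$ with links in the directions $(1,0)$, $(0,1)$, and $(1,1)$. A *network* is a finite subgraph in which each vertex is designated as one of the following:

- a *tip*, which has one link;
- a *bend*, which has two nonparallel links;
- a *junction*, all of whose links are horizontal or vertical.

Let $m$ be a large even integer. We place vertex $v$ at $10mv$ and replace each link by a *strip*. For the link from $(j,k)$ to $(j+1,k)$, take the parallelogram with horizontal sides
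$$[-m,12m]\times\{0\}\quad\text{and}\quad[-2m,11m]\times\{1\},$$
and translate it by $(10mj,\ 10mk+10(j\bmod3))$.

If this link is missing from the network but an endpoint $(j',k)$ is a junction, place a short strip called a *stub* at that junction. It has horizontal sides
$$[-m/2,m]\times\{0\}\quad\text{and}\quad[-m,m/2]\times\{1\},$$
translated by $(10mj',\ 10mk+10(j\bmod3))$.

Obtain vertical strips and stubs by applying $(x,y)\mapsto(y,x)$ to this construction, and diagonal strips by applying $(x,y)\mapsto(x,x+y)$. The construction respects translations of the network by $3\mathbb Z^2$. We fix all boundary edges of the union of the strips.

Parallel strips are disjoint. Nonparallel strips meet only if they share a vertex. In that case they cross, within distance $O(1)$ of the vertex, in a lattice parallelogram of area one, which we call a *cell*. A bend has one cell, and a junction has four pairwise disjoint cells. The *rungs* of a strip at a cell are the two sides of the cell that run across that strip.

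**Lemma 9.** *Every edge in the union of the strips lies in a single strip. At each cell, a triangulation either contains both rungs of one of the strips, or contains exactly one rung of each strip together with the diagonal separating the two absent rungs.*

### 3.2 From triangulations to spins

The *state* $X_v$ of a vertex $v$ is the set of rungs at $v$ that are present. There are at most $2^{16}$ states, and a flip changes the state of at most one vertex. A strip is *cut* at $v$ if one of its rungs at $v$ is present.

At a bend or junction, every strip of one direction crosses every strip of the other. By Lemma 9, all strips of at least one direction are cut. Choose such a direction by a fixed rule depending on the state. Call it the *spin* of $v$, and say that the strips of that direction *lose* at $v$. No strip loses at a tip.

The *pure* state with a given spin contains all rungs of the losing strips and no others. A link is *frustrated* if its strip loses at exactly one end. Put
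$$\beta=(27/32)^m,\qquad \eta=\left(\frac{23^{23}}{22^{11}24^{12}}\right)^m=(0.978\ldots)^m.$$

**Lemma 10.** *There are $B=m^{O(1)}$, with $B\ge2$, and $\lambda_0(m)<1$ such that the following holds for every network and every $\lambda\in[\lambda_0(m),1]$. The possible configurations $X=(X_v)$ form a product set. The probability of $X$ is proportional to $\prod_S\psi_S(X)$, where the factor of a strip $S$ depends only on the states at its vertices and is invariant under translations by $3\mathbb Z^2$. Moreover:*

1. *Replacing a state by the pure state with the same spin multiplies $\psi_S$ by at least $1/B$.*
2. *If the states at $S$ are pure, then $\psi_S$ is within a factor $B$ of $\eta$ when $S$ is the strip of a frustrated link, and within a factor $B$ of $1$ otherwise.*

*For $\lambda=1$, the number of triangulations of the union with configuration $X$ is $K\prod_S\psi_S(X)$, for an explicit $K$ independent of $X$.*

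We prove Lemmas 9 and 10 in Appendix D. Their use depends on $\eta$ being exponentially small in $m$ while $B$ is only polynomial.

### 3.3 Wires

We put junctions at points of $3\mathbb Z^2$ and connect them by translates of the following *wires*. All internal vertices of wires are bends, and wires between different pairs of junctions share no bend.

| Wire | Vertices |
|---|---|
| horizontal, inverting | $(0,0),(1,0),(2,1),(2,0),(3,0)$ |
| vertical, inverting | $(0,0),(0,1),(1,2),(0,2),(0,3)$ |
| horizontal, copying | $(0,0),(1,0),(1,1),(2,1),(2,0),(3,0)$ |

If no link of a wire is frustrated, its strips alternately lose at both ends and at neither. So an inverting wire requires different spins at its junctions, and a copying wire requires equal spins. A wire is *violated* if its requirement fails. Over all spins at its bends, the least number of frustrated links is one for a violated wire and zero otherwise.

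Multiply the factors along a wire and sum over the states of its bends. The resulting factor satisfies properties 1 and 2 of Lemma 10, with "violated" in place of "frustrated" and with a larger $B=m^{O(1)}$.

# Appendix

## A Hexagon expansion upper bound

### A.1 Weights of words

For $r,s>0$, give the letters $0,1,2,3$ the weights
$$(z_0,z_1,z_2,z_3)=\left(\frac{2r}7,\ \frac{5s}{14r^2},\ \frac{5r}{14s^2},\ \frac{2s}7\right).$$
Let $\mathrm{wt}_{r,s}(u)$ be the product of the weights of the letters of $u$. If $u$ changes $\kappa_j$ by $\Delta_j(u)$, then
$$\mathrm{wt}_{r,s}(u)=\mathrm{wt}_{1,1}(u)\,r^{\Delta_1(u)}s^{\Delta_2(u)}.\tag{1}$$
A complete word has $\mathrm{wt}_{1,1}=1/Z$ for $H_n$, and $\mathrm{wt}_{1,1}=\Theta(1/Z)$ for $H_n^+$.

The total weight of all single blocks is $t=z_1/(1-z_0)+z_2/(1-z_3)$. We use four choices of weights. For each of them the total weight of all tails is finite.

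| $(r,s)$ | $(z_0,z_1,z_2,z_3)$ | $t$ |
|---|---|---|
| $(1,1)$ | $(2/7,\ 5/14,\ 5/14,\ 2/7)$ | $1$ |
| $(4/3,1)$ | $(8/21,\ 45/224,\ 10/21,\ 2/7)$ | $135/416+2/3<1$ |
| $(4/3,7/4)$ | $(8/21,\ 45/128,\ 160/1029,\ 1/2)$ | $945/1664+320/1029<1$ |
| $(7/4,7/4)$ | $(1/2,\ 10/49,\ 10/49,\ 1/2)$ | $40/49$ |

Let $g_j(k)$ be the total weight of the nonempty sequences of blocks that end in a $j$-block and change $\kappa_j$ by $k$. For $j=1$ put $(a,b,q)=(z_0,\ z_2/(1-z_3),\ z_1)$. For $j=2$ put $(a,b,q)=(z_3,\ z_1/(1-z_0),\ z_2)$. Define
$$P(x)=x^2(1-ax)(1-bx),\qquad D(x)=\frac{xP'(x)}{P(x)}=2-\frac{ax}{1-ax}-\frac{bx}{1-bx}.$$
In all our cases $0<a,b<1$, and $D$ is decreasing on $[-1,1]$.

**Lemma 11.** *Suppose $P(\rho)>q$ for some $0<\rho<1/\max(a,b)$. Then $P(x)=q$ has exactly two roots $x_-<0<x_+$ in the disk $|x|<\rho$, and*
$$g_j(0)=\frac1{D(x_+)}+\frac1{D(x_-)}-1.\tag{2}$$
*If $d=P(1)-q>0$, then for every $k$,*
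$$g_j(k)\le\frac{q}{\sqrt{d\,(d+4\sqrt{ab})}}.\tag{3}$$

*Proof.* Take $j=1$; the other case is symmetric. Split a sequence after each 1-block. A 2-block has total weight $b$ and raises $\kappa_1$ by one. The letter 0 has weight $a$ and raises it by one. The letter 1 has weight $q$ and lowers it by two. So one part has generating function $q/P(x)$, where the exponent of $x$ records the change in $\kappa_1$.

On $|x|=\rho$ we have $|P(x)|\ge P(\rho)>q$. Summing over the number of parts gives
$$g_j(k)=\frac1{2\pi i}\oint_{|x|=\rho}\frac{q}{P(x)-q}\,\frac{dx}{x^{k+1}}.$$
By Rouché's theorem, $P-q$ has two roots in the disk. They are real and of opposite signs because $P(0)<q<P(\pm\rho)$. The quantity $1+g_j(0)$ is the sum of the residues of $P/(x(P-q))$ in the disk. These residues are $1/D(x_\pm)$, which proves (2).

For (3), take $\rho=1$. We have $|1-ae^{i\theta}|^2=(1-a)^2+4a\sin^2(\theta/2)$, and likewise for $b$. By Cauchy–Schwarz,
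$$|P(e^{i\theta})|-q\ge d+4\sqrt{ab}\,\sin^2(\theta/2).$$
The average over $\theta$ of the reciprocal of the right side is $1/\sqrt{d(d+4\sqrt{ab})}$. ∎

**Corollary 12.**

*(i) For $(r,s)=(1,1)$, $g_1(0)>1$.*

*(ii) For $(r,s)=(4/3,7/4)$, $g_2(0)<1/2$.*

*(iii) For $(r,s)=(7/4,7/4)$, $g_j(0)<0.29$ and $g_j(k)<0.49$ for all $j,k$.*

*Proof.* (i) Here $(a,b,q)=(2/7,1/2,5/14)$. We have $P(1)=q$ and $D(1)=3/5>0$, so Lemma 11 applies with $\rho$ slightly above 1, and $x_+=1$. Also $-1<x_-<0$, so $2<D(x_-)<3$. Thus $g_1(0)>5/3+1/3-1=1$.

(ii) Here $(a,b,q)=(1/2,945/1664,160/1029)$. Use (3) with $q<0.16$, $d>0.06$, and $4\sqrt{ab}>2$.

(iii) Here $(a,b,q)=(1/2,20/49,10/49)$. With $d=9/98$ and $4\sqrt{ab}>1.807$, inequality (3) gives $g_j(k)<0.49$. Further,
$$P(-0.38)<0.199<q<0.205<P(0.64),$$
so $x_-<-0.38$ and $x_+<0.64$. Since $D(-0.38)>2.29$ and $D(0.64)>1.175$, equation (2) gives $g_j(0)<0.29$. ∎

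### A.2 Both sides of the cut are large

*Proof of Lemma 7.* By symmetry it suffices to consider $A_1$. Use the weights with $r=s=1$. By Corollary 12(i), some finite set of sequences counted by $g_1(0)$ has total weight $\gamma>1$. Mark the last block of each.

The concatenations of $k$ such sequences are distinct as marked sequences. They have total weight $\gamma^k$, and only $O(k^4)$ possible vectors of letter counts. For a large fixed $k$, there is therefore a set $\mathcal E$ of concatenations, all with the same count vector $v$, whose total weight $\Gamma$ exceeds one.

For a small $\varepsilon>0$, let $p=\lfloor\varepsilon n\rfloor$ and
$$u=(2n,5n,5n,2n)-pv-(1,0,0,0).$$
Form a word from an unmarked sequence of blocks with count vector $u$, then $p$ members of $\mathcal E$, and then the tail $0$. Since $\kappa_1$ ends at zero, it equals $-1$ after every marked block. So these are valid marked words whose first mark has type 1, and different choices give different marked words.

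The number of choices for the unmarked part is
$$\binom{u_0+u_1-1}{u_0}\binom{u_1+u_2}{u_1}\binom{u_2+u_3-1}{u_3}=e^{F(u)+O(\log n)},$$
where
$$F(u)=\sum_{j=1}^3\bigl[(u_{j-1}+u_j)\log(u_{j-1}+u_j)-u_{j-1}\log u_{j-1}-u_j\log u_j\bigr].$$
The function $F$ is homogeneous of degree one, and its gradient at $(2,5,5,2)$ is $(-\log z_j)_{j=0}^3$. Taylor's theorem gives $F(u)+\sum_j u_j\log z_j=O(\varepsilon^2n)$.

The constructed words thus have total weight at least $\Gamma^p e^{-O(\varepsilon^2n+\log n)}$. For small enough $\varepsilon$ this is at least $e^{cn}$ for some $c>0$. Each word has weight $1/Z$ and represents at least one triangulation. ∎

### A.3 The boundary of the cut is small

A word of $W$ with a mark reaches both $\kappa_1=-1$ and $\kappa_2=-1$ by the time of its first mark. By (1), we can change weights at these moments at bounded cost. We change them so that further marks give no exponential gain.

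*Proof of Lemma 8.* For $r=s=1$, the sequences with a given number of blocks have total weight one. So there are $O(Z)$ triangulations without marks.

By symmetry, it remains to bound the sum of $2^{b(w)}$ over marked words $w$ whose first mark has type 2 and is preceded by a flippable 1-block. Write $w=w_1w_2w_3w_4$, where:

- $w_1$ ends with the first flippable 1-block;
- $w_2$ ends with the first mark;
- $w_3$ ends with the first marked 1-block, or at the end of $w$ if there is none.

Weight $w_i$ according to row $i$ of the table. By (1), the product of the four weights is
$$\mathrm{wt}_{1,1}(w)\,(4/3)^{\Delta_1(w_2w_3)}(7/4)^{\Delta_1(w_4)+\Delta_2(w_3w_4)}.$$
Each $\Delta$ here is a difference of two numbers in $\{-1,0\}$, so the product is $\Theta(1/Z)$. It suffices to show that these products, multiplied by $2^{b(w)}$, sum to $O(n)$. We bound the sum over each part, uniformly in the preceding parts.

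The part $w_1$ has $O(n)$ blocks and $t=1$, so it contributes $O(n)$. The part $w_2$ has $t<1$ and no choice of marks, so it contributes $O(1)$.

Split $w_3$ after each marked 2-block. The choices for each piece ending in such a block have total weight at most $g_2(0)<1/2$. The last piece has total weight $O(1)$, because $t<1$. Hence $w_3$ contributes $O(1)$. At most one pair counted by $b(w)$ lies in $w_1w_2w_3$.

Finally, split $w_4$ after each mark. Every piece starts just after a mark. The choices for a piece that also ends in a mark contribute as follows.

- If the two marks have the same type, the total weight is less than $0.29$.
- If the new mark has the other type $j$, the change in $\kappa_j$ is prescribed. The total weight is less than $0.49$.
- The factor $2^{b(w)}$ counts a piece of the second kind twice if it is a single block. At most one block makes the prescribed change, and its weight is at most $10/49$.

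Since $0.29+0.49+10/49<1$, the sum over the number of pieces converges. The last piece, which has no mark, again contributes $O(1)$. ∎

## B Proof that the framework gives slow mixing for $\lambda<1$

Take an $L\times L$ array of junctions, which we call *sites*, and join neighboring sites by inverting wires. Let $L$ be the largest even integer for which a translate of the construction fits in $[0,N]^2$. Then $L=\Theta(N/m)$, and there are $O(N^2/m)$ fixed edges, each of length $O(m)$. We take $m$ to be a large constant depending on $\delta$. The implied constants below do not depend on $m$.

Let $\mu$ be the distribution of the states of the sites. It is a product of factors for the wires and for the stubs at border sites. All sites have the same set of possible states.

Color the array like a chessboard. Give a site the *sign* $\tau(v)=+1$ if it is black with horizontal spin or white with vertical spin, and $\tau(v)=-1$ otherwise. A wire is violated exactly when its ends have different signs.

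Reversing the spins in a region need not preserve the weight of its interior. Translating the region's states by one site does preserve this weight, and it reverses the signs. This is Dobrushin's argument, which we use in the following form.

For a set $U$ of sites, let $\partial U$ be the set of wires with exactly one end in $U$. Let $k(U)$ be $|\partial U|$ plus the number of border sites in $U$. Say that $X$ *fits* $U$ if all border sites in $U$ are positive, and every wire of $\partial U$ is positive at its end in $U$ and negative at its other end.

**Lemma 13.** *For each $U$ there is a map $X\mapsto X'$ on the configurations fitting $U$ that is at most $2^{O(k(U))}$-to-one and satisfies*
$$\mu(X)\le B^{O(k(U))}\,\eta^{|\partial U|}\,\mu(X').$$
*In the last column, $X'$ is negative on $U$ and has the signs of $X$ elsewhere. If all border states of $X$ are pure and negative, so are those of $X'$.*

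*Proof.* Let $T$ be the set of sites within distance two of a border site in $U$ or of an end of a wire in $\partial U$. Then $|T|=O(k(U))$. Replace the states on $T$ by pure states with the same spins, obtaining $Y$. Property 1 of Lemma 10 gives $\mu(X)\le B^{O(k(U))}\mu(Y)$.

Let $e$ be one step to the right in the array, and define
$$X'_v=\begin{cases}Y_{v+e}&\text{if }v+e\in U,\\ Y_v&\text{if }v\notin U\text{ and }v+e\notin U,\\ \text{the pure negative state}&\text{otherwise.}\end{cases}$$
The states of $X$ outside $T$ can be recovered from $X'$, which bounds the number of preimages. The claims about the last column and the border follow from the definition.

Let $\tau_{\rm out}$ equal $-1$ on $U$ and $\tau$ on the other sites. Let $\tau_{\rm in}$ equal $\tau$ on $U$ and $+1$ on the rest of the infinite array. Because $X$ fits $U$, its violated wires split into three disjoint sets: $\partial U$, the neighboring pairs on which $\tau_{\rm out}$ differs, and those on which $\tau_{\rm in}$ differs.

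If $v+e\in U$, then $\tau_{\rm out}(v)=-1$. So in all three cases the sign of $X'_v$ is $\tau_{\rm out}(v)\tau_{\rm in}(v+e)$. It follows that $X'$ has at least $|\partial U|$ fewer violated wires than $Y$.

Every wire of $Y$ with an end outside $T$ reappears in $X'$ with the same states. It is translated by $-e$ if it lies in $U$, and it is unmoved otherwise. These images are distinct, and they include every wire of $X'$ with an end that is not pure. Stub factors outside $T$ are unchanged, and border sites in $T$ are pure in both configurations.

After canceling equal factors, only $O(k(U))$ factors remain on each side, all with pure states. Property 2 gives $\mu(Y)\le B^{O(k(U))}\eta^{|\partial U|}\mu(X')$. ∎

*Proof of Theorem 3(a).* Given $X$, take the positive sites that are joined to the border by paths of positive sites. Add every component of their complement that contains no border site, and call the result $U(X)$. Then $X$ fits $U(X)$, and the last column of $X'$ is entirely negative.

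Every component of $U(X)$, and of its complement, contains a border site. Hence the planar dual of $\partial U(X)$, together with the dual cycle around the whole array, is connected. There are thus $2^{O(\ell+L)}$ possible sets $U(X)$ with $|\partial U(X)|=\ell$.

Let $W$ now be the event that exactly half of the last column is positive. On this event, $L/2$ rows meet $U(X)$ and the other $L/2$ rows meet its complement. If all rows in one of these groups contain a wire of $\partial U(X)$, then $\ell\ge L/2$. Otherwise one row lies inside $U(X)$ and another lies outside it, so every column contains such a wire and $\ell\ge L$.

Let $F_+$ and $F_-$ be the events that the last column is entirely positive and entirely negative. For large $m$, Lemma 13 gives
$$\mu(W)\le\sum_{\ell\ge L/2}\bigl(B^{O(1)}\eta\bigr)^\ell\,\mu(F_-)\le e^{-L}\mu(F_-).$$
Exchanging the chessboard colors gives $\mu(W)\le e^{-L}\mu(F_+)$.

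Let $A$ be the event that more than half of the last column is positive. A flip changes at most one sign, so every flip leaving $A$ ends in $W$. By Lemma 5, the mixing time is at least $e^L/4$. ∎

*Proof of Theorem 3(b).* Let $E$ be the event that a central site $o$ is positive. It is determined by the sixteen rungs at $o$.

Condition on all border states being pure and negative. On $E$, let $U$ be the component of positive sites containing $o$, with its holes filled. Then $X$ fits $U$, we have $k(U)=|\partial U|$, and $\partial U$ is dual to a cycle around $o$. There are $2^{O(\ell)}$ such cycles of length $\ell$. The map of Lemma 13 preserves the conditioning, so for large $m$ the conditional probability of $E$ is at most
$$\sum_{\ell\ge4}\bigl(B^{O(1)}\eta\bigr)^\ell\le0.1.$$

The border states are determined by the $O(L)$ edges whose midpoints are those of the border rungs. These edges have length $O(m)$ and lie at distance $\Omega(N)$ from the rungs at $o$. By averaging, some choice of them gives $E$ probability at most $0.1$. Add this choice to $\xi$ to obtain $\xi^-$. Exchanging the signs gives $\xi^+$. ∎

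## C Hardness of counting and sampling

*Proof of Theorem 4.* Computing the independence number $\alpha$ of a cubic planar graph $G$ is NP-hard [13]. Such a graph has a planar drawing along the lines of a grid of polynomial size, which can be found in polynomial time [16]. After refining the grid and adding detours, we may assume that the route of every edge contains a horizontal unit segment.

Scale the drawing by three, and put a junction at the image of each grid point it uses. At each vertex $v$ of $G$, add a link to a tip in the unused fourth direction. Call $v$ *selected* if this link is frustrated. Exactly one of the two spins at $v$ makes it selected.

Replace each unit segment of the drawing by a wire. On each route, choose one horizontal wire to be copying or inverting, so that all wires of the route can be satisfied precisely when exactly one endpoint is selected. When they cannot all be satisfied, one frustrated link suffices.

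Let $I$ be the selected set, and let $e(I)$ be the number of edges of $G$ inside it. Exactly $3|I|-2e(I)$ edges of $G$ have one end in $I$. So the least number of frustrated links consistent with $I$ is
$$|I|+|E(G)|-\bigl(3|I|-2e(I)\bigr)=|E(G)|-2\bigl(|I|-e(I)\bigr).$$
Deleting one end of each edge inside $I$ leaves an independent set. Therefore $\max_I(|I|-e(I))=\alpha$, and the least number of frustrated links overall is $f=|E(G)|-2\alpha$.

Let $M$ be the number of strips, including stubs, and take $m=2M^2$. Place the construction in a square grid of polynomial size, and fix a triangulation outside the strips. There are $2^{O(M)}$ configurations. By Lemma 10, the number of triangulations is within a factor $B^{O(M)}=e^{O(M\log M)}$ of $K\eta^f$. Since $1/\eta=e^{\Theta(M^2)}$, an estimate within a factor of two determines $f$, and hence $\alpha$, for large $M$.

By the same bounds, a uniformly random triangulation has exactly $f$ frustrated links with probability $1-o(1)$. An approximate sampler therefore also determines $\alpha$ with bounded error. Either algorithm gives $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$. ∎

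## D Missing proofs from previous sections

*Proof of Lemma 9.* Choose lattice coordinates in which the cell under consideration is $[0,1]^2$ and its two strips are horizontal and vertical.

An edge lying in no single strip must cross two adjacent sides of some cell, at points other than corners. By symmetry, suppose it crosses the left and top sides and has slope at least one. Followed to the left, it reaches $y=0$ at some $x\in(-1,0)$ before meeting a lattice point. It would cross a fixed edge there, which is impossible.

For the second claim, suppose that a rung of each strip is absent, say the left and bottom sides. By maximality, the left side is crossed by an edge $e$ of the horizontal strip, and the bottom side by an edge $e'$ of the vertical strip. Unless $e$ ends at $(1,1)$, it separates the open bottom side from the closed top side, and so crosses $e'$. Thus every such $e$ ends at $(1,1)$, and likewise every such $e'$.

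If the right side were also absent, the same argument would force $e'$ to end at $(0,1)$. So the right side is present, and similarly the top side. The diagonal from $(0,1)$ to $(1,0)$ is absent because it crosses $e$. Every edge meeting the interior of the cell therefore ends at $(1,1)$. No such edge crosses the diagonal from $(0,0)$ to $(1,1)$, so this diagonal is present. ∎

*Proof of Lemma 10.* Consider any assignment $X$ of states consistent with Lemma 9. Divide the cells among the strips as follows. If only one strip has an absent rung at a cell, give it the cell. If both do, split the cell along the diagonal of Lemma 9, giving each strip the half next to its absent rung. If neither does, assign the cell by a fixed rule.

The regions assigned to the strips are bounded by edges that are present whenever the configuration is $X$. They are therefore triangulated independently. Let $n_S(X)$ count the triangulations of the region of $S$ that have the prescribed rungs present and absent. The union has $\prod_Sn_S(X)$ triangulations with configuration $X$.

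The present rungs and the removed parts of cells divide the region of $S$ into trapezoids of lattice height one. Those between two cuts at the same vertex have bounded size, and depend only on the state there. Discard a state if one of these small trapezoids has no triangulation avoiding the absent rungs; such a state never occurs. For the remaining states, the small trapezoids contribute a factor $\Theta(1)$.

A trapezoid with parallel sides of lattice lengths $i$ and $j$ has $\binom{i+j}{i}$ triangulations. Ignore the absent rungs for the moment. Then, up to factors $m^{O(1)}$, Stirling's formula gives the following counts for the long trapezoids.

| Strip | Count | Estimate |
|---|---|---|
| link, cut at neither end | $\binom{26m}{13m}$ | $2^{26m}$ |
| link, cut at one end | $\binom{3m}{m}\binom{23m}{11m}$ | $2^{26m}\beta\eta$ |
| link, cut at both ends | $\binom{3m}{m}^2\binom{20m}{10m}$ | $2^{26m}\beta^2$ |
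| stub, not cut | $\binom{3m}{3m/2}$ | $2^{3m}$ |
| stub, cut | $\binom{3m/2}{m/2}^2$ | $2^{3m}\beta$ |

Avoiding the absent rungs changes these counts by only a constant factor. Near a cut end, one edge of bounded length, drawn from a corner of the trapezoid that lies on no absent rung, crosses all the absent rungs there. Requiring this edge costs a constant factor. At an end that is not cut, the triangulations containing one of its at most four rungs form an exponentially small fraction. This follows from the table, because $\beta\eta$, $\beta/\eta$, and $\beta$ are exponentially small in $m$. So the table estimates $n_S(X)$, and every combination of the remaining states occurs.

Define $\psi_S(X)$ by dividing $n_S(X)$ by $2^{26m}\beta^i$ for a link, or by $2^{3m}\beta^i$ for a stub, where $i$ is the number of vertices at which $S$ loses. Whatever the spins, one strip loses at each bend and two lose at each junction. The product $K$ of these divisors is therefore independent of $X$.

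Passing to a pure state with the same spin can only remove cuts. Since $1\ge\beta\eta\ge\beta^2$, this gives property 1. In a pure state, a strip is cut exactly when it loses, so the table gives property 2.

Finally, up to a constant, $\lambda^{|\sigma|}$ is the product over the triangles of $\lambda^{p/2}$, where $p$ is the triangle's $\ell_1$ perimeter. The factorization thus persists with weighted counts, and remains invariant under translations. A strip has $O(m)$ triangles, each of perimeter $O(m)$. We can choose $\lambda_0(m)<1$ so that, for $\lambda\in[\lambda_0(m),1]$, the weights change every $n_S(X)$ by a factor of at most two. This factor is absorbed into $B$. ∎
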